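\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Two-sided maximum principles]{Two-sided maximum principles for fractional problems with mixed boundary conditions in arbitrary bounded open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35B50, 35R11, 35K08, 47G20}
\keywords{Fractional Laplacian, mixed boundary conditions, Hopf's lemma, Green function, heat kernel}

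\begin{abstract}
Barrios and Medina proved lower bounds of Hopf type for the fractional Laplacian, and for its heat equation, when a Dirichlet condition is imposed on one part of the exterior of a domain and the nonlocal Neumann condition on the remainder. We prove their inequalities for every bounded open set and every measurable partition of the exterior, with constants of optimal order. We then show that scale invariant versions of these inequalities can be reversed. This gives two-sided estimates for the Green function, and for the heat kernel at all times, with constants that depend only on the dimension and on the order of the operator.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with pointwise estimates for the solutions of
\begin{equation}\label{prob}
\left\{\begin{aligned}
(-\Delta)^su&=f&&\text{in }\Omega,\\
u&=0&&\text{in }\Sigma_1,\\
\mathcal N_su&=0&&\text{in }\Sigma_2,
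\end{aligned}\right.
\end{equation}
and of
\begin{equation}\label{probP}
\left\{\begin{aligned}
u_t+(-\Delta)^su&=0&&\text{in }\Omega\times(0,\infty),\\
u&=0&&\text{in }\Sigma_1\times(0,\infty),\\
\mathcal N_su&=0&&\text{in }\Sigma_2\times(0,\infty),\\
u(\cdot,0)&=u_0&&\text{in }\Omega,
\end{aligned}\right.
\end{equation}
with nonnegative data $f,u_0\in L^2(\Omega)$. Throughout, $N\geq1$, $0<s<1$ and $n:=N+2s$. The set $\Omega\subset\R^N$ is nonempty, open and bounded, and $\R^N\setminus\Omega$ is the disjoint union of measurable sets $\Sigma_1,\Sigma_2$ with $|\Sigma_1|>0$. No regularity or connectedness is assumed. We take the normalization constant equal to one, so that
$$(-\Delta)^su(x)=\mathrm{p.v.}\!\int_{\R^N}\frac{u(x)-u(y)}{|x-y|^n}\,dy,\qquad
\mathcal N_su(x)=\int_\Omega\frac{u(x)-u(y)}{|x-y|^n}\,dy.$$
The operator $\mathcal N_s$ is the nonlocal normal derivative of Dipierro, Ros-Oton and Valdinoci \cite{DRV}.

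Let $\xi_0$ solve \eqref{prob} with $f=1$. The main results of Barrios and Medina \cite[Theorems 1.1 and 1.2]{BM} are the inequalities
\begin{equation}\label{BM}
u(x)\geq c\Big(\int_\Omega f\xi_0\Big)\xi_0(x),\qquad
u(x,t)\geq c(t)\Big(\int_\Omega u_0\xi_0\Big)\xi_0(x)
\end{equation}
for \eqref{prob} and \eqref{probP} respectively. They extend results of D\'avila \cite{D} and D\'avila and Dupaigne \cite{DD} for $s=1$; see \cite{LO} for the spectral fractional Laplacian. The constants in \cite{BM} are not explicit and depend on $\Omega,\Sigma_1,\Sigma_2$. The proof uses a Hardy inequality and the boundary behavior of the first Dirichlet eigenfunction, so it needs a regular boundary. Moreover, \eqref{BM} bounds the Green function $G(x,y)$ and the heat kernel $p_t(x,y)$ only from below, and only at the scale of the whole domain.

Much more is known when the exterior condition does not change type. For the Dirichlet problem, Kulczycki \cite{K} proved intrinsic ultracontractivity in every bounded open set. The boundary Harnack principle in arbitrary open sets is due to Bogdan, Kulczycki and Kwa\'snicki \cite{BKK}; see \cite{CC} for more general operators. Sharp heat kernel bounds were obtained in \cite{ChKS} for $C^{1,1}$ sets and in \cite{BGR} for fat sets. The Neumann condition leads to a jump kernel that blows up at $\partial\Omega$, see \cite{Ab}. For such kernels Cho, Kim, Song and Vondra\v{c}ek have obtained sharp heat kernel bounds in Lipschitz sets without killing (see \cite[Theorem 1.1]{CKSV2}). In $C^{1,\eta}$ sets with killing they have proved a boundary Harnack principle and sharp Green function and heat kernel bounds \cite{CKSV1,CKSV2}. These are the closest results to ours that we know. They require the killing term to have the same leading behavior along all of $\partial\Omega$. This covers constant Robin conditions, but not a change from Dirichlet to Neumann conditions along the boundary.

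Our first result gives the size of the constants in \eqref{BM}. Let $d$ be the diameter of $\Omega$, let $T:=\int_\Omega\xi_0$, and let $\lambda_1$ be the first eigenvalue of the mixed problem. Inequalities between functions or kernels are understood almost everywhere.

\begin{theorem}\label{main_hopf}
{\rm(a)} The solution of \eqref{prob} satisfies
$$u(x)\geq\frac1{d^{\,n}+T}\Big(\int_\Omega f\xi_0\Big)\xi_0(x),$$
and no constant larger than $1/T$ is admissible.

{\rm(b)} There is $C=C(N,s,\Omega)$, independent of $\Sigma_1$ and $\Sigma_2$, such that $T\geq1/C$ and, for all $t>0$, with $t_*:=\min\{t,1\}$,
$$\frac{t_*}{C}\,\frac{e^{-\lambda_1t}}{T^2}\,\xi_0(x)\xi_0(y)\leq p_t(x,y)\leq\frac C{t_*^{3+N/s}}\,\frac{e^{-\lambda_1t}}{T^2}\,\xi_0(x)\xi_0(y).$$
The lower bound is optimal: every admissible $c(t)$ in \eqref{BM} is at most $Ct_*e^{-\lambda_1t}T^{-2}$.
\end{theorem}

Our two main results say that the inequalities \eqref{BM} become two-sided once they are localized. For $z\in\R^N$ and $r>0$ put
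$$w_{z,r}(x):=\big(1+|x-z|/r\big)^{-n}.$$
Let $\xi_{z,r}$ solve \eqref{prob} with $f=w_{z,r}$. Let $\eta_{z,r}$ solve the same problem with the last condition replaced by $\mathcal N_s\eta_{z,r}=w_{z,r}$ in $\Sigma_2$.

\begin{theorem}\label{main_elliptic}
For $z\in\R^N$ and $r>0$ let
$$\Gamma_{z,r}(x,y):=\frac{\xi_{z,r}(x)\eta_{z,r}(y)+\eta_{z,r}(x)\xi_{z,r}(y)}{r^n+\int_{\R^N}w_{z,r}\,\xi_{z,r}}.$$
Then $G\geq\frac12\Gamma_{z,r}$ in $\Omega\times\Omega$, and there is $C=C(N,s)$ such that
$$G(x,y)\leq C\,\Gamma_{z,r}(x,y)\qquad\text{for }x\in\Omega\cap B_r(z),\quad y\in\Omega\setminus B_{2r}(z).$$
\end{theorem}

Countably many choices of $(z,r)$ cover all pairs $x\neq y$. Thus Theorem \ref{main_elliptic} determines $G$, and hence every solution of \eqref{prob} with $f\geq0$, up to a factor depending only on $N$ and $s$.

For the parabolic problem put $\rho:=t^{1/(2s)}$. Let $\Xi_{z,t}$ solve $\Xi+t(-\Delta)^s\Xi=w_{z,\rho}$ in $\Omega$ with the exterior conditions of \eqref{prob}. For a ball $B$, let $\lambda(B)$ be the first eigenvalue of the mixed problem among functions vanishing outside $B$ (see \eqref{lambda}), with $\lambda(B)=\infty$ if $B\cap\Omega=\emptyset$.

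\begin{theorem}\label{main_parabolic}
For $\kappa>0$ let
$$H_\kappa(t,x,y):=\frac1{\rho^N}\int_{\R^N}e^{-\kappa t\lambda(B_\rho(z))}\,\frac{\Xi_{z,t}(x)\,\Xi_{z,t}(y)}{\int_\Omega w_{z,\rho}}\,dz.$$
There are $C,\kappa>0$, depending only on $N$ and $s$, such that
$$C^{-1}H_2(t,x,y)\leq p_t(x,y)\leq C\,H_\kappa(t,x,y)\qquad\text{for }t>0,\quad x,y\in\Omega.$$
\end{theorem}

The two exponents cannot be taken equal (Remark \ref{exponents}). The formulas simplify when $\Omega$ is \emph{$\varkappa$-fat}, meaning that $\Omega\cap B_r(x)$ contains a ball of radius $\varkappa r$ whenever $x\in\Omega$ and $0<r\leq d$. Bounded Lipschitz sets have this property. The partition remains arbitrary.

\begin{corollary}\label{fat}
Let $\Omega$ be $\varkappa$-fat. The following estimates hold with constants depending only on $N,s,\varkappa$.

{\rm(a)} If $z\in\Omega$ and $r\leq d$, then $\eta_{z,r}\asymp\xi_{z,r}$. Hence, for $x\in\Omega\cap B_r(z)$ and $y\in\Omega\setminus B_{2r}(z)$,
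$$G(x,y)\asymp\frac{\xi_{z,r}(x)\,\xi_{z,r}(y)}{r^n+\int_{\R^N}w_{z,r}\,\xi_{z,r}}.$$

{\rm(b)} Let $0<t\leq d^{2s}$, $q_t(x):=(t^{1/(2s)}+|x|)^{-n}$, and let $P_t1$ solve \eqref{probP} with $u_0=1$. Then
$$p_t(x,y)\asymp t\,P_t1(x)\,P_t1(y)\left(q_t(x-y)+\int_{\Sigma_2}\frac{q_t(x-z)\,q_t(z-y)}{\int_\Omega q_t(z-z')\,dz'}\,dz\right).$$
\end{corollary}

For $\Sigma_2=\emptyset$, part (b) is the factorization of \cite{BGR}. As in \cite{BM} and \cite{BKK}, the behavior near $\partial\Omega$ is expressed through particular solutions and not through powers of the distance. Our constants are not uniform as $s\to1$.

The lower bounds rest on the fact that the interaction kernel dominates a product $a(x)b(y)$. This is an analytic form of the minorization argument for Markov processes; see \cite{KK} for its relation to Hopf's lemma. The use of local torsion functions and weighted tails goes back to \cite{BKK}. Here there are two tails, one over $\Omega$ and one over $\R^N$, and in general they are not comparable. The upper bounds come from a Caccioppoli inequality whose right hand side is their product (Lemma \ref{cacc}), and from a bound for the tails of the complex resolvent (Proposition \ref{complex}).

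Section 2 contains the functional framework. Section 3 treats the elliptic problem and Section 4 the parabolic one. Unless otherwise stated, $c$ and $C$ are positive constants depending only on $N$ and $s$, and $a\asymp b$ means $cb\leq a\leq Cb$. The class of triples $(\Omega,\Sigma_1,\Sigma_2)$ is invariant under translations and dilations, so we may normalize one length in each proof.

\section{Functional Setting}

We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and $\langle f,g\rangle:=\int_{\R^N}fg$. Put $w:=w_{0,1}$ and $w_z:=w_{z,1}$. The triangle inequality gives
\begin{equation}\label{w1}
w_z(x)w_z(y)\leq w(x-y)\leq|x-y|^{-n}.
\end{equation}
Splitting the convolution at the point $x$ into the regions $|y|\leq|x|/2$ and $|y|>|x|/2$ gives
\begin{equation}\label{w2}
w*w\asymp w*\one_{B_1}\asymp w,\qquad w*w_{0,r}\asymp r^Nw\quad(0<r\leq r_0),
\end{equation}
where the last constants depend also on $r_0$.

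Let $W$ denote convolution with $w$. In products of operators, a function stands for multiplication by that function, and inequalities between operators refer to their kernels. We have $w(x-z)w(z-y)\leq2^nw(x-y)\big(w(x-z)+w(z-y)\big)$, which is the 3P inequality of \cite{BJ}. Consequently, for functions $a,b\geq0$,
\begin{equation}\label{w3}
b\cdot(w*a)\leq\eps\quad\Longrightarrow\quad bWaWb\leq2^n\eps\,(Wb+bW).
\end{equation}
The two tails of a function $u$, and the weighted measure of $\Omega$, are
$$X[u](z):=\int_\Omega|u|w_z,\qquad Y[u](z):=\int_{\R^N}|u|w_z,\qquad m(z):=\int_\Omega w_z.$$
By \eqref{w1} and \eqref{w2}, each of these functions $Z$ satisfies
\begin{equation}\label{w4}
Z(z)\geq w(z-z')Z(z'),\qquad WZ\asymp Z.
\end{equation}

As in \cite{DRV,BM}, let $Q:=\R^{2N}\setminus(\R^N\setminus\Omega)^2$. Put $J(x,y):=\one_Q(x,y)|x-y|^{-n}$ and
$$\E(u,v):=\frac12\iint(u(x)-u(y))\overline{(v(x)-v(y))}\,J(x,y)\,dxdy,\qquad\E(u):=\E(u,u).$$
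Functions are real unless otherwise stated. The energy space is
$$E:=\{u\text{ measurable in }\R^N:\ \|u\|^2+\E(u)<\infty,\ u=0\text{ in }\Sigma_1\}.$$
For $0\leq V\in L^\infty(\Omega)$, possibly a constant, we set $\E_V(u,v):=\E(u,v)+\int_\Omega Vu\bar v$.

When estimating the integral of a symmetric function over $Q$, we may assume $x\in\Omega$ at the cost of a factor $2$. The space $E$ is stable under normal contractions. It is also stable under multiplication by a bounded Lipschitz function $\chi$, since
\begin{equation}\label{product}
|(\chi u)(x)-(\chi u)(y)|^2\leq2\chi(y)^2|u(x)-u(y)|^2+2|u(x)|^2(\chi(x)-\chi(y))^2.
\end{equation}

\begin{prop}
$(E,\E)$ is a Hilbert space, continuously embedded in $L^2(\R^N,w\,dx)$, and
\begin{equation}\label{embed}
m(z)\int_{\R^N}|u|^2w_z\leq C\E_1(u),\qquad u\in E,\ z\in\R^N.
\end{equation}
\end{prop}

\begin{proof}
Integrate $|u(y)|^2\leq2|u(x)-u(y)|^2+2|u(x)|^2$ against $w_z(x)w_z(y)$ over $\Omega\times\R^N$ and use \eqref{w1}. This gives \eqref{embed}. Moreover $\E(u)\geq\|u\|^2\inf_{x\in\Omega}\int_{\Sigma_1}|x-y|^{-n}dy$, and the infimum is positive. Completeness follows from Fatou's lemma.
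\end{proof}

\begin{definition}
A function $f\in L^2(\R^N,w^{-1}dx)$ is called \emph{admissible}. For such $f$, we denote by $R_Vf$ the unique $u\in E$ with $\E_V(u,v)=\langle f,v\rangle$ for all $v\in E$. We put $G:=R_0$.
\end{definition}

Data in $L^2(\Omega)$ are extended by zero, and then $Gf$ is the weak solution of \eqref{prob}. In general $f|_{\Sigma_2}$ is the Neumann datum. Thus
$$\xi_{z,r}=G(w_{z,r}\one_\Omega),\qquad\eta_{z,r}=Gw_{z,r},\qquad\Xi_{z,t}=t^{-1}R_{1/t}(w_{z,\rho}\one_\Omega).$$
The operator $R_V$ is symmetric, and
\begin{equation}\label{dual}
\langle f,R_Vf\rangle=\sup_{0\neq v\in E}\frac{\langle f,v\rangle^2}{\E_V(v)}.
\end{equation}

Let $U$ be $\R^N$ or an open ball meeting $\Omega$. Put $E(U):=\{u\in E:u=0\text{ outside }U\}$ and
\begin{equation}\label{lambda}
\lambda(U):=\inf\{\E(u):u\in E(U),\ \|u\|=1\},\qquad\lambda_1:=\lambda(\R^N)>0.
\end{equation}
Let $E_h(U)$ be the orthogonal complement in $E(U)$ of the functions that vanish in $\Omega$. This is the weak form of the Neumann condition. Elements of $E_h(U)$ are determined by their values in $\Omega$. The projection onto $E_h(U)$ keeps these values and does not increase $\E$. Hence $(\E,E_h(U))$ is a densely defined, closed, Markovian form in $L^2(\Omega\cap U)$.

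For $U=\R^N$ let $L$ be the associated self-adjoint operator, $P_t^V:=e^{-t(L+V)}$ and $P_t:=P_t^0$. The solution of \eqref{probP} is $P_tu_0$. The semigroups act on restrictions to $\Omega$, and $P_t^Vf$ is regarded as an element of $E_h(\R^N)$. For $f\in L^2(\Omega)$ we have
$$\int_\Omega v\,\partial_tP_t^Vf=-\E_V(P^V_tf,v)\quad(v\in E),\qquad\E(P_t^Vf)\leq\frac{\|f\|^2}t,\qquad R_Vf=\int_0^\infty P_t^Vf\,dt.$$

\begin{remark}
We use the standard comparison principles freely. The operators $R_V$ and $P_t^V$ preserve positivity and, on nonnegative data, decrease when $V$ increases. If $V\geq K>0$, then $R_V\one_\Omega\leq1/K$. If $u\in E_h(U)$ and $u\leq M$ in $\Omega$, with $M\geq0$, then testing with $(u-M)_+$ gives $u\leq M$ in $\R^N$. In particular, inequalities between elements of $E_h(U)$ extend from $\Omega$ to $\R^N$.
\end{remark}

The next inequality replaces the Sobolev inequality, which is not available in a general open set.

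\begin{lemma}
If $v\in E$ vanishes in $\Omega\setminus B_2(z)$ and $0<\eps\leq1$, then
\begin{equation}\label{nash}
\|v\|^2\leq\eps\E(v)+C\eps^{-N/(2s)}X[v](z)\,Y[v](z).
\end{equation}
\end{lemma}

\begin{proof}
Averaging $|v(x)|^2\leq|v(x)-v(y)|^2+2|v(x)||v(y)|$ over $y\in B_\delta(x)$ gives
\begin{equation}\label{average}
|v(x)|^2\leq C\delta^{2s}\int_{B_\delta(x)}\frac{|v(x)-v(y)|^2}{|x-y|^n}\,dy+C\delta^{-N}|v(x)|\int_{B_\delta(x)}|v|.
\end{equation}
Integrate over $\Omega\cap B_2(z)$ with $\delta=c\eps^{1/(2s)}$.
\end{proof}

\begin{prop}\label{ultra}
Let $\nu:=1+N/s$, and let $U$ be as above with $\Omega\cap U\subset B_1(z)$. At time $t$, the semigroup of $(\E,E_h(U))$ has a kernel bounded by $Ct^{-\nu}e^t/m(z)$. The infimum in \eqref{lambda} is attained at some $\phi\geq0$, and
\begin{equation}\label{supphi}
\|\phi\|_\infty^2:=\|\phi\|^2_{L^\infty(\R^N)}\leq C(1+\lambda(U))^\nu/m(z).
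\end{equation}
\end{prop}

\begin{proof}
Let $0\neq v\in E_h(U)$. By \eqref{embed}, $Y[v](z)^2\leq C\E_1(v)/m(z)$. Hence \eqref{nash} and Young's inequality give
$$\|v\|^2\leq2\eps\E_1(v)+C\eps^{-\nu}m(z)^{-1}\|v\|_{L^1(\Omega)}^2.$$
With $\eps=\|v\|^2/(4\E_1(v))$ we obtain
$$\|v\|^{2+2/\nu}\leq M\,\E_1(v)\|v\|_{L^1(\Omega)}^{2/\nu},\qquad M=Cm(z)^{-1/\nu}.$$
By Nash's theorem \cite[Theorem 2.1]{CKS}, this inequality for a Dirichlet form implies that its semigroup maps $L^1$ to $L^\infty$ with norm at most $C_\nu(M/t)^\nu e^t$. The semigroup is therefore Hilbert--Schmidt, so a minimizer exists. Its absolute value is also a minimizer. Taking $t=1/(1+\lambda(U))$ gives \eqref{supphi}.
\end{proof}

After a dilation, Proposition \ref{ultra} applies to $U=\R^N$. Thus the kernels $p_t(x,y)$ and $G(x,y)=\int_0^\infty p_t(x,y)\,dt$ exist, and the restriction map $E\to L^2(\Omega)$ is compact. By this compactness, $z\mapsto\lambda(B_\rho(z))$ is lower semicontinuous, so $H_\kappa$ is well defined.

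\section{Elliptic Maximum Principle}

We need two auxiliary results. The first one gives all the elliptic lower bounds.

\begin{lemma}\label{hopf}
Let $a,b,f\geq0$ be admissible, with $a(x)b(y)\leq J(x,y)$. Then $u=R_Vf$ satisfies
$$u\geq\frac{\langle b,u\rangle}{1+\langle b,R_Va\rangle}\,R_Va\qquad\text{in }\R^N.$$
\end{lemma}

\begin{proof}
For every $h\in E$,
\begin{equation}\label{cross}
\E(h,h_+)=\E(h_+)+\iint h_+(x)h_-(y)J(x,y)\,dxdy\geq\E(h_+)+\langle a,h_+\rangle\langle b,h_-\rangle.
\end{equation}
Let $\gamma$ be the quotient in the statement and $h:=\gamma R_Va-u$. Then $\langle b,h_-\rangle\geq-\langle b,h\rangle=\gamma$. Therefore
$$\E(h_+)+\gamma\langle a,h_+\rangle\leq\E_V(h,h_+)=\langle\gamma a-f,h_+\rangle\leq\gamma\langle a,h_+\rangle,$$
and $h_+=0$.
\end{proof}

By \eqref{w1}, the lemma applies to the pairs $(a,b)=(w_z\one_\Omega,w_z)$ and $(a,b)=(w_z,w_z\one_\Omega)$.

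For the second result we fix the cutoff functions
$$\omega(x):=(1-|x|/2)_+,\qquad\psi:=\omega^n,\qquad\psi_z:=\psi(\cdot-z).$$

\begin{lemma}\label{cacc}
For $\eps>0$ and every real or complex $u\in E$,
$$\big|\E(u,\psi_z^2u)-\E(\psi_zu)\big|\leq\eps\E(\psi_zu)+C_\eps X[u](z)\,Y[u](z).$$
\end{lemma}

\begin{proof}
Let $z=0$, $v:=\psi u$, $X:=X[u](0)$ and $Y:=Y[u](0)$. The difference on the left is $\frac12\iint eJ$, where
$$e(x,y)=(\psi(x)-\psi(y))\big(\psi(y)u(x)\bar u(y)-\psi(x)u(y)\bar u(x)\big)$$
is symmetric. We may assume $x\in\Omega$. Fix $0<\delta\leq1$.

Suppose first that $|x-y|\geq\delta\omega(x)$. Then $\omega(x),\omega(y)\leq C_\delta\min\{1,|x-y|\}$, and $e=0$ unless $x$ or $y$ lies in $B_2$. Hence $|e|J\leq C_\delta|u(x)||u(y)|w(x)w(y)$. These pairs contribute at most $C_\delta XY$.

For the remaining pairs put $\vartheta:=|x-y|/\omega(x)<\delta$ and $q:=\psi(y)/\psi(x)$. Since $|\omega(y)/\omega(x)-1|\leq\vartheta/2$, we have $|q-1|+|q^{-1}-1|\leq C\vartheta$. Thus
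$$|e|=|1-q|\,\big|v(x)\bar v(y)-q^{-1}v(y)\bar v(x)\big|\leq C\vartheta|v(x)||v(x)-v(y)|+C\vartheta^2|v(x)|^2.$$
The integral of $\vartheta^2|x-y|^{-n}$ over $y\in B_{\delta\omega(x)}(x)$ equals $C\delta^{2-2s}\omega(x)^{-2s}$. By the Cauchy--Schwarz inequality, these pairs contribute at most
$$C\delta^{1-s}\Big(\E(v)+\int_{\Omega\cap B_2}\omega^{-2s}|v|^2\Big).$$
Apply \eqref{average} with radius $\omega(x)$, and note that $\omega^{-n}|v|=|u|$ in $B_2$. This shows that the last integral is at most $C\E(v)+CXY$. It remains to take $\delta$ small.
\end{proof}

If $u$ is real and $\E(u,\psi_z^2u)\leq0$, then Lemma \ref{cacc} and \eqref{nash} give $\E_1(\psi_zu)\leq CX[u](z)Y[u](z)$. Since $1/\psi_z$ is bounded and Lipschitz in $B:=B_1(z)$, it follows from \eqref{product} that
\begin{equation}\label{localenergy}
\int_{\Omega\cap B}\int_B\frac{(u(x)-u(y))^2}{|x-y|^n}\,dydx+\int_{\Omega\cap B}u^2\leq CX[u](z)\,Y[u](z).
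\end{equation}

\begin{proof}[Proof of Theorem \ref{main_hopf}\,(a)]
Apply Lemma \ref{hopf} with $V=0$, $a=\one_\Omega$ and $b=d^{-n}\one_\Omega$, and use $\int_\Omega u=\int_\Omega f\xi_0$. The choice $f=1$ shows that the constant cannot exceed $1/T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_elliptic}]
Let $z=0$ and $r=1$, and write
$$a:=w\one_\Omega,\qquad\xi:=Ga,\qquad\eta:=Gw,\qquad\beta:=\langle w,\xi\rangle=\langle a,\eta\rangle.$$

\noindent{\it Step 1: Lower bound.} For $0\leq f\in L^2(\Omega)$, Lemma \ref{hopf} gives
\begin{equation}\label{twohopf}
Gf\geq\frac{\langle f,\eta\rangle}{1+\beta}\,\xi,\qquad Gf\geq\frac{\langle f,\xi\rangle}{1+\beta}\,\eta.
\end{equation}
The average of these inequalities is the lower bound.

\medskip\noindent{\it Step 2: Subtraction of the lower bound.} Let $f,g\in L^2(\Omega)$ be nonnegative, with $f=0$ outside $B_1$ and $g=0$ in $B_8$. Put
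$$\alpha:=\frac{\langle f,\eta\rangle}{1+\beta},\qquad\alpha':=\frac{\langle g,\eta\rangle}{1+\beta},\qquad S:=\alpha\langle g,\xi\rangle+\alpha'\langle f,\xi\rangle.$$
Thus $S=\iint\Gamma_{0,1}(x,y)f(x)g(y)\,dxdy$. We claim that $\langle f,Gg\rangle\leq CS$.

By \eqref{twohopf}, the functions $u:=G(f-\alpha a)$ and $v:=G(g-\alpha'a)$ are nonnegative. Their tails at the origin satisfy
$$Y[u]=\langle f,\eta\rangle-\alpha\beta=\alpha,\qquad Y[v]=\alpha',\qquad X[u]\leq\langle f,\xi\rangle,\qquad X[v]\leq\langle g,\xi\rangle.$$
Hence
\begin{equation}\label{tailsS}
X[u]Y[v]+Y[u]X[v]\leq S.
\end{equation}
Let $\chi(x):=\min\{1,(5-|x|)_+\}$ and
$$I:=\E(u,\chi v)-\E(\chi u,v)=\frac12\iint(\chi(x)-\chi(y))\big(u(x)v(y)-u(y)v(x)\big)J(x,y)\,dxdy.$$
The equations for $u$ and $v$ give $I=\langle f,v\rangle-\alpha\langle a,\chi v\rangle+\alpha'\langle a,\chi u\rangle$. Therefore
$$\langle f,Gg\rangle=\langle f,v\rangle+\alpha'\langle f,\xi\rangle\leq I+S.$$

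\noindent{\it Step 3: Estimate of $I$.} We may assume $x\in\Omega$ and $\chi(x)\neq\chi(y)$. If $|x-y|\geq1/2$, then $J(x,y)\leq Cw(x)w(y)$, because one of the points lies in $B_5$. By \eqref{tailsS}, these pairs contribute at most $CS$.

If $|x-y|<1/2$, then $7/2\leq|x|\leq11/2$. Cover this shell by at most $C$ balls $B_{1/2}(z_i)$ centered in it. Then $x,y\in B_1(z_i)$ for some $i$. Both $f$ and $g$ vanish in $B_2(z_i)$, so \eqref{localenergy} holds at $z_i$ for $u$ and for $v$. The tails at $z_i$ are comparable to those at $0$. Now use $|\chi(x)-\chi(y)|\leq|x-y|$ and
$$|u(x)v(y)-u(y)v(x)|\leq u(x)|v(x)-v(y)|+v(x)|u(x)-u(y)|.$$
Since $|h|^{2-n}$ is locally integrable, the Cauchy--Schwarz inequality bounds the contribution of these pairs by
$$C\big(X[u]Y[u]X[v]Y[v]\big)^{1/2}\leq CS.$$

This proves the claim. Thus $G\leq C\Gamma_{z,r}$ for $x\in B_r(z)$ and $y\notin B_{8r}(z)$. To replace $8r$ by $2r$, cover $B_r(z)$ by finitely many balls $B_{r/8}(z')$ with $z'\in B_r(z)$. Then $B_r(z')\subset B_{2r}(z)$ and $w_{z',r/8}\asymp w_{z,r}$. By comparison, $\Gamma_{z',r/8}\asymp\Gamma_{z,r}$.
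\end{proof}

\begin{proof}[Proof of Corollary \ref{fat}\,(a)]
Let $z=0$ and $r=1$, keep the notation $a,\xi,\eta,\beta$, and allow constants to depend on $\varkappa$. Put $\beta_0:=\langle a,\xi\rangle=\E(\xi)$. The set $\Omega\cap B_1$ contains a ball of radius $\varkappa$. Hence $m(0)\geq c$, and testing \eqref{dual} with a bump function gives $\beta_0\geq c$. By \eqref{w1},
$$m(0)\beta\leq\int_\Omega\int_{\R^N}\big(|\xi(x)-\xi(y)|+\xi(x)\big)w(x)w(y)\,dydx\leq C\beta_0^{1/2}+C\beta_0.$$
So $1+\beta\leq C\beta_0$. The second inequality in \eqref{twohopf}, with $f=a$, gives $\xi\geq c\eta$. By comparison, $\xi\leq\eta$.
\end{proof}

\section{Parabolic Maximum Principle}

We begin with the parabolic version of Lemma \ref{hopf}.

\begin{lemma}\label{hopfP}
Let $\phi\geq0$ be a minimizer in \eqref{lambda}, and let $b\geq0$ be admissible with $\one_\Omega(x)\phi(x)b(y)\leq J(x,y)$. For $0\leq f\in L^2(\Omega)$ we have $P_tf\geq\gamma(t)\phi$ in $\Omega$, where
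$$\gamma(t):=\int_0^te^{-(\lambda(U)+\langle b,\phi\rangle)(t-\tau)}\langle b,P_\tau f\rangle\,d\tau.$$
\end{lemma}

\begin{proof}
Let $h:=\gamma\phi-P_tf$. Then $0\leq h_+\leq\gamma\phi$, so $h_+\in E(U)$ and $\|h_+\|\to0$ as $t\to0$. Also $\gamma'+\lambda(U)\gamma=-\langle b,h\rangle\leq\langle b,h_-\rangle$. We use the equations for $\phi$ and $P_tf$, and then \eqref{cross} with $a=\phi\one_\Omega$, to get
$$\frac12\frac d{dt}\|h_+\|^2=(\gamma'+\lambda(U)\gamma)\int_\Omega\phi h_+-\E(h,h_+)\leq0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_hopf}\,(b)]
In this proof constants may depend on $\Omega$, and we assume $d=1$. Fix nonzero $f,g\in C_c^\infty(\Omega)$ with values in $[0,1]$ and disjoint supports. Their energies do not depend on the partition. Hence $\lambda_1\leq C$ and, by \eqref{dual}, $T\geq c$. By \eqref{supphi}, the minimizer $\phi$ for $U=\R^N$ satisfies $\|\phi\|_\infty\leq C$.

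Let $\delta:=\|\phi\|_\infty^{-2}\geq c$. Lemma \ref{hopfP} with $b=\delta\phi\one_\Omega$ gives
$$p_t(x,y)\geq(1-e^{-\delta t})e^{-\lambda_1t}\phi(x)\phi(y).$$
Part (a), applied to $\phi=G(\lambda_1\phi\one_\Omega)$, gives $\phi\geq(1+T)^{-1}(\int_\Omega\phi)\,\xi_0$. Since $\int_\Omega\phi\geq1/\|\phi\|_\infty$, we get $\phi\geq c\xi_0/T$. The lower bound follows.

Next, $\xi_0=R_1((1+\xi_0)\one_\Omega)$. Lemma \ref{hopf} with $V=1$ and $a=b=\one_\Omega$ yields
\begin{equation}\label{xiR}
\xi_0\geq\frac T{1+|\Omega|}\,R_1\one_\Omega.
\end{equation}
Put $\tau:=t_*/4$. As $P_t1$ is nonincreasing in $t$, we have $P_\tau1\leq C\tau^{-1}R_1\one_\Omega\leq C\xi_0/(\tau T)$. The semigroup property gives
$$p_t(x,y)\leq P_\tau1(x)\,P_\tau1(y)\,\|P_{2\tau}\|_{L^1\to L^\infty}\,e^{-\lambda_1(t-4\tau)}.$$
The upper bound now follows from Proposition \ref{ultra}.

For $t\geq1$ the optimality follows from the upper bound. For $t\leq1$, the spectral theorem gives
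$$\langle P_tf,g\rangle=\langle P_tf-f,g\rangle\leq t\,\E(f)^{1/2}\E(g)^{1/2}\leq Ct.$$
By \eqref{xiR} and \eqref{dual}, $\langle f,\xi_0\rangle\geq cT\langle f,R_1f\rangle\geq cT$, and likewise for $g$. Hence $c(t)\leq Ct/T^2$.
\end{proof}

The proof of Theorem \ref{main_parabolic} requires a comparison between the tails of the semigroup and those of the resolvent. We prepare it with three lemmas.

\begin{lemma}\label{caccP}
For $f\in L^2(\Omega)$ and $0<t\leq1$,
$$\|\psi_zP_t^Vf\|^2\leq Ct^{-N/(2s)}\sup_{0<\tau<t}X[P_\tau^Vf](z)\,Y[P_\tau^Vf](z).$$
\end{lemma}

\begin{proof}
Let $M$ be the supremum, $u:=P_\tau^Vf$, $y(\tau):=\|\psi_zu\|^2$ and $k:=1+N/(2s)$. By Lemma \ref{cacc}, and then by \eqref{nash} with $\eps=\tau/k$,
$$y'\leq-2\E(u,\psi_z^2u)\leq-\E(\psi_zu)+CM\leq-\frac k\tau\,y+C\tau^{-k}M.$$
Thus $(\tau^ky)'\leq CM$, and we integrate over $(0,t)$.
\end{proof}

In the next two lemmas $V\geq K$, where $K\geq1$ is a constant. We define the continuous functions
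$$A(z):=\langle\one_{\Omega\cap B_1(z)},R_V\one_{\Omega\cap B_1(z)}\rangle,\qquad D(z):=\langle\one_{B_1(z)},R_V\one_{B_1(z)}\rangle,$$
and the operator $\Pi:=WAWD$. Testing \eqref{dual} with $|\psi_zu|$ shows that, for real or complex $u\in E$,
\begin{equation}\label{AD}
\int_{\Omega\cap B_1(z)}|u|\leq C\big(A(z)\E_V(\psi_zu)\big)^{1/2},\qquad\int_{B_1(z)}|u|\leq C\big(D(z)\E_V(\psi_zu)\big)^{1/2}.
\end{equation}

\begin{lemma}\label{weights}
We have $A\leq Cm/K$ and $D\leq C/m$. If $F=R_Vf$ with $0\leq f\in L^2(\Omega)$, then
$$A\,Y[F]\leq CX[F],\qquad D\,X[F]\leq CY[F],$$
$$\Pi X[F]\leq CX[F],\qquad\Pi^2X[F]\leq\frac CK\,X[F].$$
The constants do not depend on $V$ or $K$.
\end{lemma}

\begin{proof}
The bound for $A$ follows from $R_V\one_\Omega\leq1/K$. The bound for $D$ follows from \eqref{dual} and \eqref{embed}. Since $\langle w_z,R_V(w_z\one_\Omega)\rangle\leq\int w$, Lemma \ref{hopf} gives
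$$F\geq cY[F](z)\,R_V\one_{\Omega\cap B_1(z)},\qquad F\geq cX[F](z)\,R_V\one_{B_1(z)}.$$
Integrating over $\Omega\cap B_1(z)$ and over $B_1(z)$ respectively, we obtain $AY[F]\leq CX[F]$ and $DX[F]\leq CY[F]$. With \eqref{w4}, these imply $\Pi X[F]\leq CX[F]$.

Finally, $D\cdot(w*A)\leq C/K$. By \eqref{w3},
$$DWAWD\,X[F]\leq\frac CK(WD+DW)X[F]\leq\frac CK\,Y[F].$$
Applying $WAW$ gives the last inequality.
\end{proof}

\begin{lemma}\label{system}
Let $u\in E$ be real or complex, $X:=X[u]$ and $Y:=Y[u]$. Suppose that $S_1,S_2\geq0$ are measurable and that, for all $z$,
$$\int_{\Omega\cap B_1(z)}|u|\leq\big(C_0\sqrt{AXY}+S_1\big)(z),\qquad\int_{B_1(z)}|u|\leq\big(C_0\sqrt{DXY}+S_2\big)(z).$$
Then, with $S:=WS_1+WAWS_2$ and $C=C(N,s,C_0)$,
$$X\leq C(\Pi^2X+\Pi S+S),\qquad Y\leq CW(DX+S_2).$$
\end{lemma}

\begin{proof}
In the first hypothesis use $C_0\sqrt{AXY}\leq\eps X+C_\eps AY$, and apply $W$. By \eqref{w2}, we get $cX\leq C\eps X+W(C_\eps AY+S_1)$. Taking $\eps$ small gives $X\leq CW(AY+S_1)$. In the same way $Y\leq CW(DX+S_2)$. Hence $X\leq C(\Pi X+S)$, and we iterate this inequality once.
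\end{proof}

We come to the main step.

\begin{prop}\label{complex}
Let $V\geq0$, $\mu\geq1$, and let $\zeta\in\mathbb C$ satisfy $|\zeta|\leq\mu$ and
\begin{equation}\label{coercive}
\big|\E_V(v)+\zeta\|v\|^2\big|\geq\tfrac1{10}\,\E_{V+\mu}(v)\qquad\text{for all complex }v\in E.
\end{equation}
Put $R_{V+\zeta}:=(L+V+\zeta)^{-1}$. For $0\leq f\in L^2(\Omega)$,
$$X[R_{V+\zeta}f]\leq CX[R_{V+\mu}f],\qquad Y[R_{V+\zeta}f]\leq CY[R_{V+\mu}f].$$
\end{prop}

\begin{proof}
The inverse exists by \eqref{coercive}. It is enough to treat one value $\mu=K=K(N,s)$. Indeed, a dilation then gives the result for any $\mu\geq1$ with the weights $w_{z,r}$ in place of $w_z$, where $r=(K/\mu)^{1/(2s)}$. Convolving in $z$ with $w$ and using \eqref{w2} restores the weights $w_z$.

So let $\mu=K$, to be chosen, and $f\neq0$. Constants that depend on $K$ are written $C_K$. Put $F:=R_{V+K}f$, $X_0:=X[F]$ and $Y_0:=Y[F]$. We define $A,D,\Pi$ with the potential $V+K$.

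\medskip\noindent{\it Step 1: Regularization of the datum.} Average the identity
$$R_{V+\zeta}f=\int_0^te^{-\zeta\tau}P_\tau^Vf\,d\tau+e^{-\zeta t}R_{V+\zeta}(\one_\Omega P_t^Vf)$$
over $t\in(1/K,2/K)$. Since $|\zeta|\leq K$ and $F=\int_0^\infty e^{-K\tau}P_\tau^Vf\,d\tau$, we obtain
$$R_{V+\zeta}f=u_1+u,\qquad|u_1|\leq e^4F,\qquad u=R_{V+\zeta}h,\qquad|h|\leq e^3K\,\one_\Omega P_{1/K}^VF.$$
We have $P_\tau^VF\leq eF$ for $\tau\leq1/K$. So Lemma \ref{caccP} gives $\|\psi_zh\|^2\leq C_KX_0(z)Y_0(z)$. It remains to estimate $X:=X[u]$ and $Y:=Y[u]$.

\medskip\noindent{\it Step 2: Local estimate.} Test the equation for $u$ with $\psi_z^2u$. By \eqref{coercive} and Lemma \ref{cacc},
$$\tfrac1{10}\E_{V+K}(\psi_zu)\leq\tfrac1{20}\E(\psi_zu)+CX(z)Y(z)+\|\psi_zh\|\,\|\psi_zu\|.$$
Hence $\E_{V+K}(\psi_zu)\leq(CXY+C_KX_0Y_0)(z)$. By Lemma \ref{weights}, $\sqrt{AX_0Y_0}\leq CX_0$ and $\sqrt{DX_0Y_0}\leq CY_0$. In view of \eqref{AD}, the hypotheses of Lemma \ref{system} hold with $S_1=C_KX_0$, $S_2=C_KY_0$, and with $C_0$ independent of $K$.

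\medskip\noindent{\it Step 3: Absorption.} Lemmas \ref{system} and \ref{weights} now give
$$X\leq C\Pi^2X+C_KX_0,\qquad Y\leq CW(DX)+C_KY_0.$$
The number $M:=\sup X/X_0$ is finite. Indeed, $X/w$ is bounded because $\Omega$ is bounded, while $X_0\geq X_0(0)w$ and $X_0(0)>0$. By Lemma \ref{weights}, $\Pi^2X\leq M\Pi^2X_0\leq CMX_0/K$. Thus $M\leq CM/K+C_K$. Choosing $K$ large gives $X\leq CX_0$. Then $Y\leq CW(DX_0)+CY_0\leq CY_0$.
\end{proof}

\begin{prop}\label{semigroup}
Let $0\leq f\in L^2(\Omega)$ and $F:=R_1f$.

{\rm(a)} For $j\in\mathbb N$ we have $X[F]\leq C^jX[R_{2^j}f]$. Moreover, $Y[F]\leq C\int_0^{1/2}Y[P_\tau f]\,d\tau$.

{\rm(b)} Suppose that $\Lambda\geq0$ and $\E_V(v)\geq\Lambda\|v\|^2$ for all $v\in E$. Then, for $1/6\leq t\leq1$,
$$\|\psi_zP_t^Vf\|^2\leq Ce^{-\Lambda/12}X[F](z)\,Y[F](z).$$
\end{prop}

\begin{proof}
(a) Apply Proposition \ref{complex} repeatedly, with $V=0$ and $\zeta=\mu/2$. This gives the first assertion, and the same one for $Y$. Since
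$$R_{2^j}f\leq\int_0^{1/2}P_\tau f\,d\tau+e^{-(2^j-1)/2}F,$$
the second assertion follows by fixing $j$ with $C^je^{-(2^j-1)/2}\leq1/2$.

(b) Replacing $V$ by $V+2$, we may assume $\Lambda\geq2$. Consider the contour $\zeta=-\Lambda/2+re^{\pm3\pi i/4}$, $r\geq0$. On it $|\zeta|\geq1$, and for every $q\geq\Lambda$,
$$|q+\zeta|\geq\tfrac13(q-\Lambda/2+r)\geq\tfrac19(q+|\zeta|).$$
So \eqref{coercive} holds with $\mu=|\zeta|$. Along this contour
$$P_\tau^Vf=\frac1{2\pi i}\int e^{\tau\zeta}R_{V+\zeta}f\,d\zeta,$$
and the integral converges in $E$ by \eqref{coercive}. Since $R_{V+|\zeta|}f\leq F$, Proposition \ref{complex} yields
$$X[P_\tau^Vf]\leq C\tau^{-1}e^{-\Lambda\tau/2}X[F],\qquad Y[P_\tau^Vf]\leq C\tau^{-1}e^{-\Lambda\tau/2}Y[F].$$
Now apply Lemma \ref{caccP} on the time interval $(t/2,t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_parabolic}]
Let $t=1$. Take nonnegative $f,g\in L^2(\Omega)$, and put
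$$F:=R_1f,\qquad F':=R_1g,\qquad\ell(z):=1+\lambda(B_1(z)).$$
By symmetry, $X[F](z)=\langle f,\Xi_{z,1}\rangle$. So we have to prove
\begin{equation}\label{goal}
c\int_{\R^N}e^{-2\ell}\,\frac{X[F]X[F']}m\,dz\leq\langle P_1f,g\rangle\leq C\int_{\R^N}e^{-\kappa\ell}\,\frac{X[F]X[F']}m\,dz.
\end{equation}

\noindent{\it Step 1: Comparison of the two tails.} Fix $z$ with $\ell(z)<\infty$. Let $\phi$ be the minimizer of Proposition \ref{ultra} for $U=B_1(z)$. All functions of $z$ are evaluated at this point. We have $\int_\Omega\phi\geq1/\|\phi\|_\infty$. Also, \eqref{nash} with $\eps=1/(2\ell)$ and the bound $X[\phi]\leq m^{1/2}$ give $1\leq C\ell^{N/(2s)}m^{1/2}\int_{\R^N}\phi$. Define $A,D$ with $V=1$. Since $\E_1(\phi)=\ell$, it follows from \eqref{dual} and \eqref{supphi} that
$$A\geq c\,\ell^{-\nu-1}m,\qquad D\geq c\,\ell^{-\nu}/m.$$
By Lemma \ref{weights},
\begin{equation}\label{XY}
c\,\ell^{-\nu}X[F]\leq mY[F]\leq C\ell^{\nu+1}X[F],
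\end{equation}
and the same holds for $F'$.

\medskip\noindent{\it Step 2: Lower bound.} By \eqref{w1}, Lemma \ref{hopfP} applies with $b=2^{-n}w_z/\|\phi\|_\infty$, and $\langle b,\phi\rangle\leq C$. Together with Proposition \ref{semigroup}\,(a), it gives
$$P_{1/2}f\geq ce^{-\ell/2}\,Y[F]\,\frac\phi{\|\phi\|_\infty}\qquad\text{in }\Omega,$$
and likewise for $g$. By \eqref{supphi} and \eqref{XY},
$$\int_{\Omega\cap B_1(z)}P_{1/2}f\,P_{1/2}g\geq ce^{-\ell}\ell^{-3\nu}\,\frac{X[F]X[F']}m\geq ce^{-2\ell}\,\frac{X[F]X[F']}m.$$
Integration in $z$ proves the first inequality in \eqref{goal}.

\medskip\noindent{\it Step 3: Raising the bottom of the spectrum.} We use a localization of IMS type. Let $\theta_z(x):=c_N(1-|x-z|)_+$, normalized by $\int\theta_z(x)^2dz=1$. Then $\theta_z\leq C\psi_z$ and $\int(\theta_z(x)-\theta_z(y))^2dz\leq C\min\{1,|x-y|^2\}$. For $v\in E$ we have $\theta_zv\in E(B_1(z))$. So \eqref{product} gives, with $\infty\cdot0=0$,
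$$\int\ell(z)\|\theta_zv\|^2\,dz\leq\int\E_1(\theta_zv)\,dz\leq C\E_1(v).$$
For $k\geq0$ define
$$V_k(x):=2^k\int_{\{\ell<2^k\}}\theta_z(x)^2\,dz.$$
Then $V_0=0$ and
$$2^k\|v\|^2\leq\int_\Omega V_kv^2+\int\ell(z)\|\theta_zv\|^2\,dz\leq C\big(\E_{V_k}(v)+\|v\|^2\big).$$
Thus $\E_{V_k}(v)\geq\Lambda_k\|v\|^2$ with $\Lambda_k:=(c2^k-1)_+$.

\medskip\noindent{\it Step 4: Upper bound.} Let $f_1:=\one_\Omega P_{1/3}f$ and $g_1:=\one_\Omega P_{1/3}g$. Since $\Lambda_k\to\infty$, we have $P_{1/3}^{V_k}\to0$. Telescoping and using Duhamel's formula,
\begin{align*}
\langle P_1f,g\rangle&=\sum_{k\geq0}\int_0^{1/3}\!\!\int_\Omega(V_{k+1}-V_k)\,P_\tau^{V_k}f_1\;P_{1/3-\tau}^{V_{k+1}}g_1\,dx\,d\tau\\
&\leq C\sum_{k\geq0}2^k\int_{\{\ell<2^{k+1}\}}\int_0^{1/3}\|\psi_zP_\tau^{V_k}f_1\|\,\|\psi_zP_{1/3-\tau}^{V_{k+1}}g_1\|\,d\tau\,dz.
\end{align*}
For $0<\tau<1/3$ we have $0\leq P_\tau^{V_k}f_1\leq P_{\tau+1/3}f$. So Proposition \ref{semigroup}\,(b), with $V=0$ and $\Lambda=0$, gives
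$$\|\psi_zP_\tau^{V_k}f_1\|^2\leq CX[F]Y[F].$$
If $\tau\geq1/6$, we apply it instead to $f_1$ and $V_k$. As $R_1f_1\leq e^{1/3}F$, this gives the same bound with the additional factor $e^{-\Lambda_k/12}$. The corresponding bounds hold for $g_1$. One of $\tau$ and $1/3-\tau$ is at least $1/6$. Using \eqref{XY}, we conclude that
$$\langle P_1f,g\rangle\leq C\int_{\{\ell<\infty\}}\Big(\sum_{k:\,2^{k+1}>\ell}2^ke^{-c2^k}\Big)\ell^{\nu+1}\,\frac{X[F]X[F']}m\,dz.$$
The sum times $\ell^{\nu+1}$ is at most $Ce^{-\kappa\ell}$ for some $\kappa=\kappa(N,s)>0$. This completes the proof of \eqref{goal}.
\end{proof}

\begin{remark}\label{exponents}
No single $\kappa$ gives $p_t\asymp H_\kappa$ for all times. Take $\Sigma_2=\emptyset$ and let $\phi$ be the normalized first eigenfunction. Then $\lambda(B)\geq\lambda_1$, with equality if $B\supset\Omega$. Also $\int_\Omega\phi\,\Xi_{z,t}=(1+t\lambda_1)^{-1}\int_\Omega\phi\,w_{z,\rho}$. So, as $t\to\infty$, the integral of $H_\kappa$ against $\phi(x)\phi(y)$ has the exact order $t^{-2}e^{-\kappa\lambda_1t}$. The corresponding integral of $p_t$ equals $e^{-\lambda_1t}$.
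\end{remark}

\begin{proof}[Proof of Corollary \ref{fat}\,(b)]
Let $t=1\leq d$, and allow constants to depend on $\varkappa$. Put
$$\Omega':=\{z:\operatorname{dist}(z,\Omega)<2\},\qquad\sigma:=\one_{\Sigma_2}/m,\qquad h:=R_1\one_\Omega.$$
The expression in parentheses in the statement is the kernel $k(x,y)$ of $W+W\sigma W$. It changes by a bounded factor when $x$ or $y$ moves a bounded distance. We define $A,D,\Pi$ with $V=K$, where $K=K(N,s)$ is a large power of $2$ fixed in Step 2.

\medskip\noindent{\it Step 1: The kernel $k$.} By fatness, $m\asymp1$ in $\Omega'$. Testing with bump functions gives $A\geq c$ and $\ell\leq C$ in $\Omega$. Outside $\Omega'$ we have $\ell=\infty$. For $x,y\in\Omega$,
\begin{equation}\label{kk}
\int_\Omega k(x,z)\,dz\asymp1,\qquad\int_\Omega k(x,z)k(z,y)\,dz\asymp\int_{\Omega'}k(x,z)k(z,y)\,dz\asymp k(x,y).
\end{equation}
Indeed, the lower bounds follow by integrating over $\Omega\cap B_1(x)$. The upper bounds follow from $\sigma m\leq1$, \eqref{w2} and \eqref{w3}, because $\sigma\cdot(w*\one_{\Omega'})\leq C\sigma m\leq C$.

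If $z\notin\Omega'$, then $D(z)\asymp|\Sigma_2\cap B_1(z)|/m(z)$. The upper bound follows from \eqref{dual}, \eqref{embed} and the Cauchy--Schwarz inequality. For the lower bound, test \eqref{dual} with $\one_{\Sigma_2\cap B_1(z)}$, whose energy is at most $C|\Sigma_2\cap B_1(z)|\,m(z)$. In $\Omega'$ both $D$ and $\one_{B_1}*\sigma$ are bounded. Therefore $1+D\asymp1+\one_{B_1}*\sigma$ in $\R^N$, and the kernel of $W+WDW$ is comparable to $k$.

\medskip\noindent{\it Step 2: The functions $\Xi_{z,1}$.} Let $x_0\in\Omega$ and let $0\leq f\in L^2(\Omega)$ vanish outside $B_1(x_0)$. Put $F:=R_Kf$, $X:=X[F]$ and $Y:=Y[F]$. If $|z-x_0|\geq3$, then $\E_K(F,\psi_z^2F)=0$, and Lemma \ref{cacc} gives $\E_K(\psi_zF)\leq C(N,s)X(z)Y(z)$. If $|z-x_0|<3$, then $\int_{B_1(z)}F\leq CY(x_0)$. By \eqref{AD}, Lemma \ref{system} applies with $C_0=C_0(N,s)$ and $S_1=S_2=CY(x_0)w_{x_0}$. By Lemma \ref{weights}, the term $\Pi^2X$ is absorbed if $K$ is large. Since $A\leq C$, Step 1 gives
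$$X\leq CY(x_0)\,(w_{x_0}+\Pi w_{x_0})\leq CY(x_0)\,k(\cdot,x_0).$$
Conversely, Lemma \ref{weights} and \eqref{w4} give
$$Y\geq c\big(X+W(DX)\big)\geq cX(x_0)\big(w_{x_0}+W(Dw_{x_0})\big)\geq cX(x_0)\,k(\cdot,x_0).$$
As $A\geq c$ in $\Omega$, Lemma \ref{weights} also gives $X\asymp Y$ in $\Omega$, hence in $\Omega'$. Thus $X\asymp X(x_0)k(\cdot,x_0)$ in $\Omega'$. By Proposition \ref{semigroup}\,(a), $X\asymp X[R_1f]$. Integrating over $\Omega$ and using \eqref{kk}, we get
$$X(x_0)\asymp\int_\Omega X[R_1f]=\int_\Omega m\,R_1f\asymp\langle f,h\rangle.$$
Since $X[R_1f](z)=\langle f,\Xi_{z,1}\rangle$, and $f$ and $x_0$ are arbitrary, it follows that $\Xi_{z,1}(x)\asymp h(x)k(x,z)$ for $x\in\Omega$ and $z\in\Omega'$.

\medskip\noindent{\it Step 3: Conclusion.} Theorem \ref{main_parabolic} and \eqref{kk} now give $p_1(x,y)\asymp h(x)h(y)k(x,y)$. We have $h\leq1$, and $\int_{\Omega\cap B_1(x)}h\geq A(x)\geq c$ for $x\in\Omega$. Integration in $y$ therefore gives $P_11\asymp h$, which finishes the proof.
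\end{proof}

\end{document}
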